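\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rddown}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Polarized pairs without Zariski decompositions]{On non-existence of Zariski decompositions for log canonical polarized pairs}
\author{Claude}
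\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $d\ge 4$ we construct a smooth projective rational variety $X$, a plt $\Q$-boundary $B$ with $K_X+B$ big, and a nef $\R$-divisor $M$ with the following property. For no $t>0$ does $K_X+B+tM$ have a Zariski decomposition, in the sense of Fujita, of Cutkosky--Kawamata--Moriwaki or of Nakayama, on any birational model or generically finite cover of $X$. Thus for lc polarized and generalized pairs with real nef part, a weak Zariski decomposition need not give rise to a Zariski decomposition, let alone a log minimal model.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are projective over an algebraically closed field $k$ of characteristic zero. Notation is collected in Section 2.

By theorems of Zariski \cite{Zariski} and Fujita \cite{Fujita}, a pseudo-effective divisor on a smooth surface contains a largest nef divisor, which carries all its sections. In higher dimension one has to allow birational modifications, and the word ``largest'' can be understood in several ways.

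\begin{defn}\label{d-ZD}
Let $L$ be an $\R$-Cartier divisor on a normal variety $W$, and let $L=P+N$ where $P$ is a nef $\R$-Cartier divisor and $N\ge 0$. This expression is
\begin{enumerate}
\item a \emph{Fujita--Zariski decomposition} if $P'\le g^*P$ whenever $g\colon V\to W$ is birational, $V$ is normal, and $g^*L=P'+N'$ with $P'$ nef and $N'\ge 0$;
\item a \emph{Cutkosky--Kawamata--Moriwaki (CKM) Zariski decomposition} if $H^0(W,\rddown{mP})=H^0(W,\rddown{mL})$ for all integers $m>0$;
\item a \emph{Nakayama--Zariski decomposition with nef positive part} if $W$ is smooth and $N$ is the negative part $N_\sigma(L)$ of \cite{Nakayama}.
\end{enumerate}
By a \emph{Zariski decomposition} we mean an expression of any one of these three kinds. A divisor has one \emph{birationally} if its pullback under some birational morphism has one.
\end{defn}

\begin{defn}[{\cite[Definition 1.3]{Birkar}}]
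A \emph{weak Zariski decomposition} of an $\R$-Cartier divisor $L$ on $X$ is a relation $f^*L\equiv P+N$ of $\R$-Cartier divisors, with $f\colon W\to X$ birational, $W$ normal, $P$ nef and $N\ge 0$.
\end{defn}

For arbitrary divisors none of these need exist. Nakayama \cite[Chapter IV]{Nakayama} found a big divisor with no Zariski decomposition on any model, and Lesieutre \cite{Lesieutre} found a pseudo-effective $\R$-divisor with no weak Zariski decomposition. Adjoint divisors behave much better. Birkar \cite[Theorem 1.5]{Birkar} proved, assuming the log minimal model program (LMMP) in lower dimension, that for a lc pair a weak Zariski decomposition of $K_X+B$ yields a log minimal model, and hence a Zariski decomposition.\\

\textbf{Polarized pairs.} In their study of this relation, Birkar and Hu \cite{BH} introduced \emph{polarized pairs} $(X,B+M)$, where $(X,B)$ is a pair and $M$ is a nef $\R$-divisor on $X$. These are the basic examples of generalized pairs \cite{BZ}. They conjectured that every $\Q$-factorial dlt polarized pair admits a terminating LMMP \cite[Conjecture 1.3]{BH}, and they expected the rationality assumptions in their results to be unnecessary.

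The positive results known so far impose some rationality on $M$, or assume that a decomposition is given. Weak Zariski decompositions of generalized pairs were related to termination by Hacon and Moraga \cite{HM}. They were related to minimal models by Han and Li \cite{HanLi} when $M$ is NQC, that is, a nonnegative combination of nef $\Q$-divisors. Tsakanikas and Xie \cite{TX} and Hu \cite{Hu} construct minimal models of generalized pairs starting from a Nakayama--Zariski decomposition, under further hypotheses. Recently it was shown in \cite[Theorem 1.1]{OpenAI} that every pseudo-effective generalized lc pair with rational boundary and rational nef part has a minimal model, and hence birationally a Zariski decomposition.

An irrational nef part is known to destroy numerical nonvanishing, already on surfaces (cf. \cite{HanLiu}). This does not obstruct a Zariski decomposition, whose positive part is only required to be nef. One is therefore led to the following weak form of the conjecture of Birkar and Hu. It asks neither for a terminating LMMP nor for a minimal model.

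\begin{quest}\label{question}
Let $(X,B+M)$ be a lc polarized pair such that $K_X+B+M$ is pseudo-effective. Does $K_X+B+M$ birationally have a Zariski decomposition?
\end{quest}

We show that the answer is no, even for an arbitrarily small nef perturbation of a plt pair of general type.

\begin{thm}\label{t-main}
For every $d\ge 4$ there are a smooth rational variety $X$ of dimension $d$, a $\Q$-boundary $B$ and a nef $\R$-divisor $M$ on $X$ such that
\begin{enumerate}
\item $(X,B)$ is log smooth and $\rddown{B}$ is a prime divisor, so that $(X,B)$ is plt;
\item $K_X+B$ is big;
\item if $t>0$ is a real number and $f\colon W\to X$ is a generically finite surjective morphism from a normal variety, then $f^*(K_X+B+tM)$ has no Zariski decomposition.
\end{enumerate}
More precisely, in the situation of {\rm(3)}, whenever
$$
f^*(K_X+B+tM)\equiv P+N
$$
with $P$ nef and $N\ge 0$, both $\R$-Cartier, there is a divisor $0\le \Delta\sim_\Q K_X+B+tM$ such that $N\not\le f^*\Delta$.
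\end{thm}

The divisors $K_X+B+tM$ are big, so they have weak Zariski decompositions. Hence the implication from weak Zariski decompositions to Zariski decompositions, which holds for lc fourfolds by \cite{Birkar}, fails for lc polarized fourfolds. The theorem has two further consequences. The first gives counterexamples to \cite[Conjecture 1.3]{BH}.

\begin{cor}\label{c-lmmp}
For every $t>0$, the polarized pair $(X,B+tM)$ of Theorem \ref{t-main} has no weak lc model, and no LMMP on $K_X+B+tM$ terminates.
\end{cor}

The second says that Fujita approximation is never exact for these divisors.

\begin{cor}\label{c-volume}
Let $(X,B+M)$ be as in Theorem \ref{t-main} and let $t>0$. Then every weak Zariski decomposition $f^*(K_X+B+tM)\equiv P+N$ satisfies $\vol(P)<\vol(K_X+B+tM)$.
\end{cor}

The proof uses the monomial valuations $v_r$ with weights $r$ and $1$ along $H=\rddown{B}$ and a second divisor $G$. There is a constant $c>0$ such that, for each $r$, some effective representative of $K_X+B+tM$ has $v_r$-order less than $c$. On the other hand, the orders of a fixed $\R$-Cartier divisor on a birational model form an affine function of $r$ for large $r$. A Zariski decomposition would therefore give a bound less than $c$ which is uniform in $r$. Restricting to $H\cap G$, we show that such a bound contradicts the irrationality of $M$.

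The use of split projective bundles and of the round nef cone of an abelian surface goes back to Cutkosky \cite{Cutkosky} and Nakayama \cite{Nakayama}. The point here is to arrange that the resulting divisor is an adjoint divisor.

Finally, we point out what is not settled. Our examples need a boundary component with coefficient one (Remark \ref{r-sharp}), so they do not answer Question \ref{question} for klt pairs. They say nothing about dimension three. They are also not counterexamples to the existence of \emph{weak} Zariski decompositions for generalized pairs.

\section{Basics}

A \emph{pair} $(X,B)$ is a normal variety $X$ with an $\R$-divisor $B$, whose coefficients lie in $[0,1]$, such that $K_X+B$ is $\R$-Cartier. A polarized pair $(X,B+M)$ is called lc, dlt, plt or klt if $(X,B)$ is. For $\R$-divisors, $\Delta\sim_\Q L$ means that $\Delta=L+\frac1m\operatorname{div}(h)$ for some rational function $h$ and some integer $m>0$.

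A big $\R$-divisor on a smooth variety is $\Q$-linearly equivalent to an effective one. Indeed, decreasing its coefficients slightly gives a big $\Q$-divisor.

\begin{rem}\label{r-fixed}
Let $L$ be an $\R$-Cartier divisor on a normal variety $W$, and let $0\le\Delta=L+\frac1m\operatorname{div}(h)$.\\

(i) If $L=P+N$ is a Zariski decomposition, then $N\le\Delta$. In the Fujita case, apply the definition to $P'=L-\Delta\sim_\Q0$ and $N'=\Delta$. In the CKM case, $h\in H^0(W,\rddown{mL})=H^0(W,\rddown{mP})$, so $m(\Delta-N)=\operatorname{div}(h)+mP\ge 0$. In the Nakayama case, the inequality is immediate from the definition of $N_\sigma$.\\

(ii) Suppose that $q\colon W\to Y$ is a birational morphism to a normal variety and that $L=q^*L_Y+N$, where $L_Y$ is $\R$-Cartier and $N$ is exceptional over $Y$. Then again $N\le\Delta$. Indeed, $q_*\Delta=L_Y+\frac1m\operatorname{div}(h)$ is effective and $\R$-Cartier, and its pullback is $\Delta-N$.
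\end{rem}

\begin{defn}\label{d-val}
Let $X$ be a smooth variety. Let $H,G$ be smooth prime divisors on $X$ which meet transversally along an irreducible variety $S$. Let $x,y$ be equations of $H,G$, respectively, at the generic point $\eta$ of $S$.

For an integer $r>0$, let $v_r$ be the monomial valuation centred at $\eta$ with $v_r(x)=r$ and $v_r(y)=1$. It is a divisorial valuation. So $v_r(N)$ is defined for every $\R$-Cartier divisor $N$ on a normal birational model of $X$. It is linear in $N$, unchanged by pullback, and nonnegative if $N\ge 0$.

Let $\nu$ be the valuation attached to the partial flag $X\supset H\supset S$, as in \cite{LM}. It takes values in $\Z^2$, ordered lexicographically, and is given by
$$
\nu(h)=(\beta,\alpha),\qquad \beta=\ord_H(h),\qquad \alpha=\ord_S\big((h/x^{\beta})|_H\big).
$$
\end{defn}

\begin{lem}\label{l-affine}
In the setting of Definition \ref{d-val}, let $W\to X$ be a birational morphism from a normal variety, and let $N$ be an $\R$-Cartier divisor on $W$. Then there is a unique $\nu(N)=(\beta,\alpha)\in\R^2$ such that
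$$
v_r(N)=r\beta+\alpha\qquad\text{for all } r\gg 0 .
$$
It is linear in $N$ and unchanged by pullback. It is zero if $N$ is a Cartier divisor whose support does not contain the centre of $\nu$ on $W$. If $W=X$, then $\beta=\mult_HN$ and $\alpha=\mult_S\big((N-\beta H)|_H\big)$.
\end{lem}

\noindent\textbf{Proof.}
Let $0\neq h\in\mathcal O_{X,\eta}$ and $\nu(h)=(\beta,\alpha)$. Then $h=x^\beta(uy^\alpha+xh')$ with $u$ a unit and $h'\in\mathcal O_{X,\eta}$. Hence $v_r(h)=r\beta+\alpha$ for $r>\alpha$. Taking quotients, the same formula holds for every nonzero rational function once $r$ is large enough.

Now let $N$ be Cartier. Choose an affine neighbourhood $U=\Spec k[h_1,\dots,h_l]$ of the centre of $\nu$ on $W$, with all $h_j\ne0$, on which $N=\operatorname{div}(h)$. We have $\nu(h_j)\ge 0$ in the lexicographic order, so $v_r(h_j)\ge 0$ for all $j$ when $r\gg0$. For such $r$ the centre of $v_r$ lies in $U$, hence $v_r(N)=v_r(h)$. So $\nu(N)=\nu(h)$ has the required property. The $\R$-Cartier case follows by linearity. Uniqueness is clear, and the remaining assertions follow from the construction. $\Box$

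\section{Proof of results}

We begin with the constraint that a weak Zariski decomposition imposes on $S$.

\begin{lem}\label{l-restrict}
In the setting of Definition \ref{d-val}, let $f^*L\equiv P+N$ be a weak Zariski decomposition of an $\R$-divisor $L$ on $X$, and let $\nu(N)=(\beta,\alpha)$. Then $(L-\beta H-\alpha G)|_S$ is pseudo-effective.
\end{lem}

\noindent\textbf{Proof.}
First let $\Delta\ge 0$ be an $\R$-divisor on $X$ with $\nu(\Delta)=(\beta',\alpha')$. Then $\Delta-\beta'H$ is effective and its support does not contain $H$. Moreover, $(\Delta-\beta'H)|_H-\alpha'S$ is effective and its support does not contain $S$. Since $G|_H=S$, the class of $(\Delta-\beta'H-\alpha'G)|_S$ is effective.

Now fix an ample Cartier divisor $A_W$ on the source $W$ of $f$. Since $f$ is birational, there is an ample Cartier divisor $R$ on $X$ such that $f^*R\sim A_W+J$ for some Cartier divisor $J\ge 0$. For $\ep>0$ the divisor $P+\ep A_W$ is ample. So it is numerically equivalent to a positive combination $\Theta_\ep$ of effective very ample divisors, none of which contains the centre of $\nu$. Put
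$$
\Xi_\ep=N+\ep J+\Theta_\ep\equiv f^*(L+\ep R),\qquad \Delta_\ep=f_*\Xi_\ep\ge 0 .
$$
The divisor $\Xi_\ep-f^*\Delta_\ep$ is exceptional and numerically trivial over $X$, so it is zero by the negativity lemma. Thus $\Delta_\ep\equiv L+\ep R$ and
$$
(\beta_\ep,\alpha_\ep):=\nu(\Delta_\ep)=\nu(N)+\ep\,\nu(J).
$$
By the first paragraph, $(L+\ep R-\beta_\ep H-\alpha_\ep G)|_S$ is pseudo-effective. Now let $\ep$ tend to $0$. $\Box$\\

This gives a criterion for the non-existence of Zariski decompositions.

\begin{prop}\label{p-criterion}
In the setting of Definition \ref{d-val}, let $L$ be an $\R$-divisor on $X$ and let $c>0$. Assume that
\begin{enumerate}
\item[(a)] $(L-\alpha G)|_S$ is not pseudo-effective for any real $\alpha<c$, and
\item[(b)] for every integer $r>0$ there is $0\le\Delta_r\sim_\Q L$ with $v_r(\Delta_r)<c$.
\end{enumerate}
Let $f\colon W\to X$ be a generically finite surjective morphism from a normal variety. Let $f^*L\equiv P+N$ with $P$ nef and $N\ge0$, both $\R$-Cartier. Then $N\not\le f^*\Delta_r$ for some $r$.
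\end{prop}

\noindent\textbf{Proof.}
Suppose that $N\le f^*\Delta_r$ for every $r$.

First assume that $f$ is birational, and let $\nu(N)=(\beta,\alpha)$. By Lemma \ref{l-affine},
$$
0\le v_r(N)=r\beta+\alpha\le v_r(\Delta_r)<c\qquad\text{for all } r\gg0 .
$$
Therefore $\beta=0$ and $\alpha<c$. By Lemma \ref{l-restrict}, $(L-\alpha G)|_S$ is pseudo-effective, which contradicts (a).

We reduce the general case to this one. Pull everything back to a suitable normal model of the Galois closure of $k(W)/k(X)$. We may then assume that this extension is Galois and that its group $\Lambda$ acts on $W$. Replace $P$ and $N$ by their averages under $\Lambda$. As $f^*L$ and the $f^*\Delta_r$ are invariant, all our assumptions are preserved.

Let $q\colon W\to W_0=W/\Lambda$ be the quotient and $f_0\colon W_0\to X$ the induced birational morphism. The sum of the $\Lambda$-translates of a Cartier divisor is the pullback of its norm. Hence $N=q^*N_0$ for some $\R$-Cartier divisor $N_0$ on $W_0$. Since $q$ is finite and surjective, $f_0^*L-N_0$ is nef and $0\le N_0\le f_0^*\Delta_r$ for every $r$. This was excluded above. $\Box$\\

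Next we describe the surface which will play the role of $S$. The surface itself is well known (cf. \cite{Totaro}).

\begin{lem}\label{l-surface}
There are a smooth rational surface $S$, a smooth divisor $C\neq0$ and a nef $\R$-divisor $D$ on $S$ such that, for every $t>0$,
\begin{enumerate}
\item $K_S\sim_\Q-\frac13C$;
\item $tD-\tau C$ is not pseudo-effective for any $\tau>0$;
\item if $A$ is an ample divisor and $u\in\R$, then $tD+s(A-uC)$ is big for all sufficiently small $s>0$.
\end{enumerate}
\end{lem}

\noindent\textbf{Proof.}
Let $\Gamma$ be an elliptic curve with a group automorphism of order three, and let the group $\mu_3$ act diagonally on $Z=\Gamma\times\Gamma$. There are nine fixed points, and at each of them the action on the tangent space is by scalars. Let $b\colon\tilde Z\to Z$ be their blowup, with exceptional divisor $\tilde C$. The fixed locus on $\tilde Z$ is $\tilde C$. So the quotient $S=\tilde Z/\mu_3$ is smooth, and the quotient map $q$ is ramified exactly along $\tilde C$, with index three.

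The branch divisor $C$ is a disjoint union of nine smooth curves $C_i$ with $C_i^2=-3$, and $q^*C=3\tilde C$. From
$$
\tilde C\sim K_{\tilde Z}\sim q^*K_S+2\tilde C
$$
we get (1). In particular, all plurigenera of $S$ vanish. There is no nonzero invariant regular $1$-form on $Z$, so $S$ is rational by Castelnuovo's criterion.

Let $F_1=\{0\}\times\Gamma$, let $F_2=\Gamma\times\{0\}$, and let $F_3$ be the diagonal. These curves are invariant, $F_i^2=0$, and $F_i\cdot F_j=1$ for $i\ne j$. Put
$$
D_Z=(1+\sqrt2)F_1+(2+\sqrt2)F_2-\sqrt2\,F_3 .
$$
Then
$$
D_Z^2=0,\qquad D_Z\cdot F_1=2,\qquad D_Z\cdot F_2=1,\qquad D_Z\cdot F_3=3+2\sqrt2 .
$$
So the class of $D_Z$ lies in the closure of the positive cone, and it is not a real multiple of a rational class. The class of every curve on an abelian surface also lies in the closure of the positive cone. By the Hodge index theorem, $D_Z$ therefore has positive degree on every curve.

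Since $b^*D_Z$ is invariant, it equals $q^*D$ for an $\R$-divisor $D$ on $S$. This $D$ is nef and satisfies $D^2=0$. The curves on which it has degree zero are exactly the $C_i$.

To prove (2), suppose that $tD-\tau C$ is pseudo-effective, with Zariski decomposition $P+N$ on the surface $S$. Since $D\cdot(tD-\tau C)=0$, we have $D\cdot P=D\cdot N=0$. Thus $\Supp N\subseteq C$, and $P\equiv aD$ for some $a$ by the Hodge index theorem. It follows that
$$
(t-a)D\equiv\tau C+N .
$$
The left side has square zero. The right side is a nonzero combination of disjoint $(-3)$-curves, so it has negative square. This is a contradiction.

For (3), we have $D\cdot C=0$ and $D\cdot A>0$. Hence
$$
\big(tD+s(A-uC)\big)^2=2st\,D\cdot A+s^2(A-uC)^2>0
$$
for small $s>0$. Also $D\cdot\big(tD+s(A-uC)\big)=s\,D\cdot A>0$. So this divisor lies in the positive cone, and is big. $\Box$\\

\noindent\textbf{Proof of Theorem \ref{t-main}.}
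Take $S,C,D$ as in Lemma \ref{l-surface}, and fix a very ample divisor $A$ on $S$. We treat $d=4$ in Steps 1--4 and higher dimensions in Step 5.\\

\emph{Step 1: a threefold.} Let $T$ be the blowup of $S\times\PP^1$ along $C\times\{0\}$, with exceptional divisor $\Phi$ and projection $\varphi\colon T\to S$. Let $E$, $C'$ and $F$ be the birational transforms of $S\times\{0\}$, $C\times\PP^1$ and $S\times\{\infty\}$, respectively.

The centre of the blowup is the transversal intersection of $S\times\{0\}$ and $C\times\PP^1$. Hence $E$ and $C'$ are smooth and disjoint, and $\varphi$ maps $E$ isomorphically onto $S$, taking $\Phi|_E$ to $C$. The divisor $F$ is base point free and disjoint from $E$. We have
$$
F\sim E+\Phi,\qquad \varphi^*C=C'+\Phi,\qquad K_T\sim\varphi^*K_S-2F+\Phi .
$$
Eliminating $\Phi$ and using $K_S\sim_\Q-\frac13C$, we obtain
\begin{equation}\label{e-T}
E|_E\sim-C,\qquad E\sim F+C'-\varphi^*C,
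\end{equation}
\begin{equation}\label{e-KT}
K_T\sim_\Q-\tfrac13C'-\tfrac23E-\tfrac43F .
\end{equation}

\emph{Step 2: the polarized pair.} Let
$$
\pi\colon X=\PP_T\big(\mathcal O_T\oplus\mathcal O_T(\varphi^*A)\big)\to T,\qquad \psi=\varphi\circ\pi\colon X\to S .
$$
Then $X$ is a smooth rational fourfold. It has two disjoint sections $H,H'$ such that $H'$ is base point free, $H'|_{H'}\sim\varphi^*A$, and
\begin{equation}\label{e-X}
H'\sim H+\psi^*A,\qquad K_X\sim\pi^*K_T-H-H' .
\end{equation}
Put $G=\pi^*E$. We write $F$ and $C'$ also for their pullbacks to $X$.

The divisors $H$ and $G$ are smooth and meet transversally, and $\psi$ maps $H\cap G$ isomorphically onto $S$. We identify $H\cap G$ with $S$, so that we are in the setting of Definition \ref{d-val}. Note that $F$, $C'$ and $H'$ are disjoint from $H\cap G$.

Let $R$ be a general member of the base point free system $|7F+6H'|$, and put
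$$
B=H+\tfrac13C'+\tfrac56G+\tfrac13R,\qquad M=\psi^*D .
$$
By Bertini's theorem $(X,B)$ is log smooth, and $\rddown B=H$. The divisor $M$ is nef. By \eqref{e-KT} and \eqref{e-X},
$$
K_X+B\sim_\Q F+H'+cG,\qquad\text{where } c=\tfrac16 .
$$
The divisor $F+H'$ is nef, and $(F+H')^4=4F\cdot H'^3=4A^2>0$. So $K_X+B$ is big. This proves (1) and (2).

Now fix $t>0$ and put $L=K_X+B+tM$, so that
\begin{equation}\label{e-L}
L\sim_\Q t\psi^*D+F+H'+cG .
\end{equation}
We check that $L$ satisfies the assumptions of Proposition \ref{p-criterion}.\\

\emph{Step 3: condition} (a). By \eqref{e-T} we have $G|_S\sim-C$. The divisors $F$ and $H'$ restrict trivially to $S$. So \eqref{e-L} gives
$$
(L-\alpha G)|_S\equiv tD-(c-\alpha)C .
$$
For $\alpha<c$ this is not pseudo-effective, by Lemma \ref{l-surface} (2).\\

\emph{Step 4: condition} (b). Fix an integer $r>0$. By Lemma \ref{l-surface} (3), there is a rational number $s\in(0,1)$ such that $\tau:=(r+1)s$ is less than $c$ and $tD+sA-\tau C$ is big. Choose
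$$
0\le\Theta\sim_\Q tD+sA-\tau C
$$
on $S$. By \eqref{e-T} and \eqref{e-X},
\begin{align*}
cG&\sim_\Q(c-\tau)G+\tau F+\tau C'-\tau\psi^*C,\\
H'&\sim_\Q(1-s)H'+sH+s\psi^*A .
\end{align*}
Substituting these in \eqref{e-L}, we find that $L$ is $\Q$-linearly equivalent to the effective divisor
$$
\Delta_r=\psi^*\Theta+(1+\tau)F+\tau C'+(1-s)H'+sH+(c-\tau)G .
$$
Since $H\cap G$ dominates $S$, it is not contained in the support of $\psi^*\Theta$. So only the last two terms pass through the generic point of $H\cap G$, and
$$
v_r(\Delta_r)=rs+c-\tau=c-s<c .
$$

Proposition \ref{p-criterion} now gives the last assertion of the theorem. Statement (3) follows from it by Remark \ref{r-fixed} (i), applied to the divisors $0\le f^*\Delta\sim_\Q f^*L$.\\

\emph{Step 5: higher dimensions.} Let $m=d-4>0$. Let $\Pi\subset\PP^m$ be a hyperplane, and let $Q\subset\PP^m$ be a smooth hypersurface of degree $2m+4$. Then $K_{\PP^m}+\frac12Q\sim_\Q\Pi$. On $X\times\PP^m$, with projections $p_1,p_2$, take the boundary $p_1^*B+\frac12p_2^*Q$ and the nef divisor $p_1^*M$. Properties (1) and (2) are clear, and the adjoint divisor is $\Q$-linearly equivalent to $p_1^*L+p_2^*\Pi$.

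Apply Proposition \ref{p-criterion} with $p_1^*H$, $p_1^*G$ and the same $c$. Condition (a) holds because a pseudo-effective class on $S\times\PP^m$ restricts to a pseudo-effective class on $S\times\{\mathrm{pt}\}$. Condition (b) holds with the divisors $p_1^*\Delta_r+p_2^*\Pi$. We conclude as in Step 4. $\Box$\\

\noindent\textbf{Proof of Corollary \ref{c-lmmp}.}
Put $L=K_X+B+tM$. Since $L$ is big, a terminating LMMP on $L$ cannot end with a Mori fibre space, so it ends with a weak lc model. Suppose that $Y$ is a weak lc model, with nef adjoint divisor $L_Y$. Let $p\colon W\to X$ and $q\colon W\to Y$ be a common resolution. By the negativity lemma, as in \cite[Remark 2.4 (ii)]{Birkar}, we can write
$$
p^*L=q^*L_Y+N
$$
with $N$ effective and exceptional over $Y$. By Remark \ref{r-fixed} (ii), $N\le p^*\Delta$ for every $0\le\Delta\sim_\Q L$. This contradicts Theorem \ref{t-main}. $\Box$\\

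\noindent\textbf{Proof of Corollary \ref{c-volume}.}
Put $L=K_X+B+tM$. We may assume that the source of $f$ is smooth. Clearly $\vol(P)=\vol(f^*L-N)\le\vol(L)$. By \cite[Theorem A]{FKL}, if $L'$ is a big $\R$-divisor and $N\ge0$ satisfies $\vol(L'-N)=\vol(L')$, then $N\le N_\sigma(L')$. So equality of the volumes would give
$$
N\le N_\sigma(f^*L)\le f^*\Delta
$$
for every $0\le\Delta\sim_\Q L$. This again contradicts Theorem \ref{t-main}. $\Box$

\begin{rem}\label{r-sharp}
Consider the fourfold constructed above.\\

(i) The coefficient of $H$ has to be exactly one. For $0<\ep<1$ the pair $(X,B-\ep H)$ is klt, and
$$
L_\ep:=K_X+B-\ep H+tM\sim_\R t\psi^*D+F+(1-\ep)H'+\ep\psi^*A+cG
$$
is big. Write $L_\ep\sim_\R A_0+N_0$ with $A_0$ ample and $N_0\ge0$. For small $\delta>0$ the divisor $tM+\delta A_0$ is ample and $(X,B-\ep H+\delta N_0)$ is klt. Hence $(1+\delta)L_\ep\sim_\R K_X+B'$ for a klt pair $(X,B')$ with $B'$ big. This pair has a log minimal model by \cite[Theorem 1.2]{BCHM}, so $L_\ep$ birationally has a Zariski decomposition.\\

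(ii) The nef part has to be irrational. If $tM$ is replaced by any nef $\Q$-divisor, then a minimal model exists by \cite[Theorem 1.1]{OpenAI}. The coefficients of our $M$ lie in $\Q(\sqrt2)$.\\

(iii) Assuming that the nef part is big does not help. Moving $\frac13R$ from the boundary to the nef part leaves the adjoint divisor unchanged. The new nef part $tM+\frac13R$ is nef and big, and the new pair is still plt.
\end{rem}

\end{document}
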